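\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lm}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Anisotropic diffusions in thin tubes]{Anisotropic diffusions in thin tubes and the weights of their limits on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albeverio and Kusuoka proved that a diffusion confined by a potential to thin tubes around a graph converges to a diffusion with weighted Kirchhoff conditions, provided that the diffusion matrix is scalar at the vertices. We remove this condition and express the weights through an invariant measure. We then show that the weights are determined by the tubes if and only if the diffusion matrix at the vertex is scalar. In every other case, any strictly positive probability vector is produced by a smooth, compactly supported change of the potential which is arbitrarily small in $C^{1/3}$. The exponent is optimal: the weights are continuous under perturbations in $C^\alpha$ for every $\alpha>1/3$.
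\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a diffusion that is kept inside a network of tubes of width $\ep$, by a large potential or by reflection, and with its limit when the network collapses to a graph. Such limits justify one-dimensional models of transport in channels and fibres. Along an edge the limit is found by projection. The difficulty lies at the vertices, where one has to find the weights $p_i$ in the Kirchhoff condition $\sum_ip_if_i'(0)=0$.

For reflecting Brownian motion, Freidlin and Wentzell \cite{FW} showed that the weights are proportional to the areas of the cross-sections. Other geometries, including large vertex regions, are treated in \cite{Sp,Hs}, and a spectral counterpart is given in \cite{EP}. Albeverio and Kusuoka \cite{AK} considered the equation
\[
dX^\ep=\sigma(X^\ep)\,dW+b(X^\ep)\,dt-\nabla U^\ep(X^\ep)\,dt ,
\]
where $U^\ep=U(\cdot/\ep)$ near a vertex $O$ and $U$ is infinite on the wall of the tubes. Their main results, Theorems 3.8 and 4.1 of \cite{AK}, give convergence to a diffusion on the graph, with weights computed from the cross-sections of the tubes. They assume that $\sigma(O)$ is the identity or a multiple of it. This makes the magnified process at the vertex reversible, with an explicit invariant measure.

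Without reversibility, the closest result that we know is due to Lions and Souganidis \cite{LS}. They treat uniformly elliptic equations with Neumann conditions on star-shaped unions of strips, and obtain an effective Kirchhoff-type condition from an ergodic problem for the magnified junction. Our convergence theorem in the reflecting case is a probabilistic counterpart of their result, and is included because it needs no separate proof. Our main concerns are singular confining potentials, and the question of which weights actually occur.

In Section \ref{sec-junction} we study the magnified junction with the diffusion matrix frozen at $A=\sigma(O)\sigma(O)^T$. The frozen process has an invariant measure, unique up to a factor. Far out in the tube with direction $e_i$, this measure has a constant mass $m_i$ per unit length. We use the cycles of Khasminskii \cite{Kh}, as do \cite{FW,AK}.

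In Section \ref{sec-spider} we prove convergence for $N$-spider graphs with no condition on $\sigma(O)$ beyond ellipticity (Theorem \ref{th-spider}). The weights are
\begin{equation}\label{weights}
p_i=\frac{\la Ae_i,e_i\ra\, m_i}{\sum_j\la Ae_j,e_j\ra\, m_j}.
\end{equation}

In Section \ref{sec-weights} we determine how \eqref{weights} depends on the potential (Theorem \ref{th-weights}). If $A$ is scalar, only the tubes matter. If $A$ is not scalar, however small its anisotropy, the tubes put no restriction on the weights. Every strictly positive probability vector is attained after adding to $U$ a smooth function of compact support and arbitrarily small $C^{1/3}$ norm. This fails for $C^\alpha$ whenever $\alpha>1/3$.

The mechanism is the ratchet effect \cite{Re}, which is known in physics for a particle whose coordinates have different temperatures \cite{RH}. An oscillating potential of amplitude $\eta$ and wavelength $\delta$ generates a drift of order $\eta^3/\delta$. We make this precise with two-scale correctors \cite{BLP} and a change of variables of Zvonkin's type \cite{Zv}. For $\alpha>1/3$ we use paracontrolled calculus \cite{GIP}. In the theory of distributional drifts \cite{DD,CC}, this range of regularity requires control of an additional quadratic term. For gradient drifts we obtain that control from a cancellation.

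Section \ref{sec-graph} extends the convergence theorem to locally finite graphs with curved edges.

We write $\Delta_A=\sum_{j,k}A_{jk}\partial_j\partial_k$, and call $A$ scalar if it is a multiple of the identity $I$. The constants $c,C>0$ may change from line to line.

\section{The case of a fixed junction}\label{sec-junction}

Let $n\ge2$, and let $e_1,\dots,e_N$ be distinct unit vectors in $\R^n$. Let $\Omega$ be a connected open set with $C^2$ boundary which, up to a bounded set, is the union of the \emph{ends}
\[
\Omega_i=\{se_i+y: s>R,\ y\in\omega_i\},\qquad i=1,\dots,N,
\]
where $\omega_i$ is a bounded domain in $e_i^\perp$. Put $r(x)=\la x,e_i\ra-R$ on $\overline{\Omega_i}$, and $r=0$ on the rest of $\overline\Omega$. We take $R$ so large that the sets $\overline{\Omega_i}$ are disjoint and $r$ is continuous. We may increase $R$ whenever this is convenient.

The distance $d$ from $\partial\Omega$ is $C^2$, with bounded derivatives, on $\{d<d_0\}$ for some $d_0>0$. We call $(\Omega,U)$ a \emph{junction} if $U\in C^1(\Omega)$, $\partial_{e_i}U=0$ on $\Omega_i$, and
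\begin{equation}\label{inward}
\la-\nabla U,\nabla d\ra\ge-C\qquad\text{on }\{0<d<d_0\}.
\end{equation}
The fattened spiders of \cite[Section 3]{AK} are junctions.

Let $\sigma$ and $b$ be continuous on $\overline\Omega$, put $a=\sigma\sigma^T$, and assume
\begin{equation}\label{elliptic}
\Lambda^{-1}I\le a\le\Lambda I,\qquad |b|\le\Lambda .
\end{equation}
We consider the equation
\begin{equation}\label{SDE}
dZ=\sigma(Z)\,dW+(b-\nabla U)(Z)\,dt+\nabla d(Z)\,d\ell
\end{equation}
in two cases.
\begin{itemize}
\item[(P)] \emph{Confinement by the potential.} Here $\ell=0$, and we require that $Z$ is \emph{conservative}: from every starting point it stays in $\Omega$ for all time.
\item[(R)] \emph{Reflection.} Here $U\in C^1(\overline\Omega)$, and $\ell$ is the local time on $\partial\Omega$.
\end{itemize}
In both cases $Z$ is unique in law and strong Markov \cite{SV,SV2}. We write $\mathcal A=\frac12\sum a_{jk}\partial_j\partial_k+\la b-\nabla U,\nabla\ra$. While $Z$ is in the $i$th end, neither $U$ nor $\ell$ acts on $r(Z)$:
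\begin{equation}\label{long}
dr(Z)=\la e_i,\sigma(Z)\,dW\ra+\la e_i,b(Z)\ra\,dt .
\end{equation}

By Girsanov's theorem, a bounded change of drift preserves conservativeness. Lemma 3.1 of \cite{AK} states that conservativeness holds for all the potentials considered there. Its proof refers to a computation for radial potentials, so we keep the property as a hypothesis and give a direct criterion.

\begin{lm}\label{lm-cons}
Suppose that $\la-\nabla U,\nabla d\ra\ge g(d)-C$ on $\{0<d<d_0\}$, where $g\ge0$ is continuous and $\int_s^{d_0}g\big/|\log s|\to\infty$ as $s\downarrow0$. Then $Z$ is conservative for all coefficients satisfying \eqref{elliptic}.
\end{lm}

\begin{proof}
Let $\psi(s)=\int_s^{d_0}\exp\bigl(\int_t^{d_0}(2g(u)/\Lambda-\mu)\,du\bigr)dt$. Then $\psi(0+)=\infty$ and
\[
\mathcal A\psi(d)\le|\psi'(d)|\bigl(C-\mu/(2\Lambda)\bigr)\le0
\]
for large $\mu$. Cut $\psi(d)$ off away from the boundary, and add a smooth function of $r$ that vanishes near $0$ and equals $r$ for $r\ge1$. The resulting function $\Psi$ tends to $+\infty$ at $\partial\Omega$ and at infinity, and $\mathcal A\Psi\le C$. This excludes explosion.
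\end{proof}

Let $\tau_L=\inf\{t:r(Z(t))\ge L\}$, let $T_K$ be the hitting time of a set $K$, and put
\[
h_i^L(x)=P_x\bigl(Z(\tau_L)\in\overline{\Omega_i}\bigr).
\]
The tangential part of $\nabla U$ may be arbitrarily singular at the boundary. The next lemma lets us avoid estimating it.

\begin{lm}\label{lm-return}
Let $0<l<L$. There are $c,C>0$ and a compact set $K\subset\Omega\cap\{r<L\}$, depending only on the junction, $\Lambda$, $l$ and $L$, such that
\[
P_x(T_K<\tau_L)\ge c,\quad h_i^L(x)\ge c\quad\text{if }r(x)\le l,\qquad
E_x\tau_L\le C\quad\text{if }r(x)\le L .
\]
\end{lm}

\begin{proof}
By \eqref{inward}, $\mathcal Ae^{\mu d}\ge1$ on $\{d<d_0\}$ for large $\mu$. The local time only increases $e^{\mu d(Z)}$. Hence, for $\eta<d_0$, the time $T=\inf\{t:d(Z(t))\ge\eta\}\wedge\tau_L$ satisfies $E_xT\le e^{\mu\eta}-1$.

Put $l'=(l+L)/2$, and take a smooth $\phi\ge0$ with $\phi=0$ on $[0,l]$ and $\phi=1$ on $[l',\infty)$. Applying \eqref{long} to $\phi(r(Z))$ gives $P_x(\tau_{l'}\le T)\le CE_xT$ for $r(x)\le l$. Fix $\eta$ so small that this bound and $E_xT$ are at most $1/2$. The first assertion follows with $K=\{d\ge\eta,\ r\le l'\}$.

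We now use the support theorem in the following form \cite[Section I.8]{Ba}. A uniformly elliptic diffusion with bounded coefficients stays within a given distance of a given Lipschitz path, up to time $1$, with a probability that is bounded below in terms of these bounds only. The set $\Omega\cap\{r<L\}$ is connected, and $\nabla U$ is bounded on compact subsets of $\Omega$. Therefore $h_i^L\ge c$ on $K$, and $P_x(\tau_L\le1)\ge c$ on $\{d\ge\eta,\ r\le L\}$. The first bound gives the second assertion. The second bound and $P_x(T\le1)\ge1/2$ give $P_x(\tau_L\le2)\ge c/2$ whenever $r(x)\le L$, and the last assertion follows by iteration.
\end{proof}

For $0<l<L_0$ and a starting point with $r(x)<L_0$, define \emph{cycles} by $\theta_0=0$ and
\[
\tilde\theta_k=\inf\{t>\theta_{k-1}:r(Z(t))=L_0\},\qquad
\theta_k=\inf\{t>\tilde\theta_k:r(Z(t))=l\},
\]
and put $\xi_k=Z(\theta_k)$. Suppose that \eqref{long} is an autonomous equation for $r(Z)$ in each end. For $L>L_0$, let $\varrho_i$ be the probability that its solution in the $i$th end, started at $L_0$, reaches $L$ before $l$. Let $\cN$ be the index of the cycle containing $\tau_L$. The event $\{\cN\ge k\}$ is known at time $\theta_{k-1}$, so the strong Markov property gives
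\begin{equation}\label{cycle}
h_i^L(x)=\varrho_i\,E_x\sum_{k=1}^{\cN}h_i^{L_0}(\xi_{k-1}).
\end{equation}

Now let $A$ be a positive definite matrix, and let $\beta$ be a continuous vector field on $\overline\Omega$ with bounded support. We increase $R$ so that $\beta=0$ on the ends. The \emph{frozen process} $Y$ is the solution of \eqref{SDE} with $a=A$ and $b=\beta$. In case (P) we assume that it is conservative.

\begin{lm}\label{lm-weights}
For the frozen process there is a strictly positive probability vector $p$ with the following properties.
\begin{itemize}
\item[(i)] $|h_i^L(x)-p_i|\le C/L$ for $r(x)<2\le L$.
\item[(ii)] $\inf_{r(x)=1}h_i^L(x)\le p_i\le\sup_{r(x)=1}h_i^L(x)$ for every $L\ge2$.
\item[(iii)] $Y$ has a $\sigma$-finite invariant measure $m$, unique up to a factor. There are $m_i\in(0,\infty)$ with $m(\Omega_i\cap\{s<r<s'\})=m_i(s'-s)$ for $2\le s<s'$, and \eqref{weights} holds.
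\end{itemize}
\end{lm}

\begin{proof}
Take $l=1$ and $L_0\ge2$. In each end $r(Y)$ is a Brownian motion with variance $\la Ae_i,e_i\ra$, so all cycles are finite.

For a Borel set $B$, the function $x\mapsto P_x(\xi_1\in B)$ is nonnegative and $\mathcal A$-harmonic in $\Omega\cap\{r<2\}$. Let $K$ be given by Lemma \ref{lm-return} for the levels $1$ and $2$, and fix $x_0\in K$. That lemma and the interior Harnack inequality \cite[Theorem 8.20]{GT} give
\[
P_x(\xi_1\in B)\ge c\,P_{x_0}(\xi_1\in B),\qquad r(x)\le1 .
\]
By Doeblin's theorem, $(\xi_k)$ has a unique invariant law $\nu$, carried by $\{r=1\}$, and converges to it in total variation at a uniform geometric rate. Put
\[
p_i=\int h_i^{L_0}\,d\nu>0,\qquad g(x)=\sum_{k\ge0}E_x\bigl[h_i^{L_0}(\xi_k)-p_i\bigr].
\]
Then $g$ is bounded, and $g(\xi_j)+\sum_{k=1}^j(h_i^{L_0}(\xi_{k-1})-p_i)$ is a martingale.

In \eqref{cycle} all the $\varrho_i$ equal $\varrho=(L_0-1)/(L-1)$, and $\cN$ is geometric with mean $1/\varrho$. Optional stopping yields
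\[
h_i^L(x)-p_i=\varrho\,\bigl(g(x)-E_xg(\xi_{\cN})\bigr).
\]
With $L_0=2$ this proves (i). It also shows that $p_i=\lim_{L\to\infty}h_i^L(x)$ does not depend on $L_0$. Hence (ii) follows from the definition of $p_i$.

The process $Y$ is locally nondegenerate and returns to $K$ infinitely often, so it is Harris recurrent. Its invariant measure is therefore unique up to a factor, and is given by the occupation measure of one cycle, $m(B)=E_\nu\int_0^{\theta_1}1_B(Y(t))\,dt$; see \cite{Kh,AKR}. Take $L_0=2$. The cycle reaches level $2$ in the $i$th end with probability $p_i$. A Brownian motion with variance $v$, started at $2$ and killed at $1$, has expected occupation density $2/v$ on $(2,\infty)$. Thus $m_i=2p_i/\la Ae_i,e_i\ra$.
\end{proof}

We call $p$ the vector of \emph{weights}. It does not depend on $R$. When $\Omega$ and $A$ are understood, we denote it by $p(U,\beta)$, and write $p(U)=p(U,0)$.

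\begin{lm}\label{lm-stab}
Let $Z^k$ solve \eqref{SDE}, in the same case (P) or (R) as $Y$, with coefficients $(\sigma_k,b_k)$ satisfying \eqref{elliptic} for a common $\Lambda$. Assume that $a_k\to A$ and $b_k\to\beta$ locally uniformly in $\Omega$, and that $b_k\to0$ uniformly on bounded subsets of the ends. Then the exit probabilities $h_i^{L,k}$ of $Z^k$ satisfy
\[
\limsup_{k\to\infty}\ \sup_{r(x)\le1}|h_i^{L,k}(x)-p_i|\le C/L,\qquad L>2,
\]
with $C$ independent of $L$.
\end{lm}

\begin{proof}
Let $K$ and $c$ be given by Lemma \ref{lm-return} for the levels $1$ and $2$. If $x_k\to x$ in $K$, then $Z^k$ started at $x_k$ converges in law to $Y$ started at $x$. Indeed, in case (P) the processes stopped on leaving a compact subset of $\Omega$ are tight, their limits solve the stopped martingale problem of $Y$, and $Y$ is conservative; see \cite[Section 11.1]{SV}. In case (R) one uses the submartingale problem of \cite{SV2} in the same way. There the boundary layer is negligible, since It\^o's formula for a function of $d$ gives $E\int_0^t1_{\{d(Z^k)<\eta\}}\,ds\le C_t\eta$ uniformly in $k$.

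The process $r(Y)$ crosses the level $L$ as soon as it reaches it. So the exit end is almost surely a continuous function of the path, and $h_i^{L,k}\to h_i^L$ uniformly on $K$.

It remains to reach $K$. By \eqref{long} and the bound on $E_x\tau_L$, the probability that $r(Z^k)$ goes from $2$ to $L$ before returning to $1$ is at most $(1+o(1))/(L-1)$ as $k\to\infty$. Each passage from $\{r\le1\}$ to $\{r=2\}$ meets $K$ with conditional probability at least $c$. Summing over cycles, we get
\[
\sup_{r(x)\le1}P_x(\tau_L<T_K)\le\frac{1+o(1)}{L-1}\sum_{j\ge1}(1-c)^j
\]
for $Z^k$. Now apply the strong Markov property at $T_K$ and Lemma \ref{lm-weights}(i).
\end{proof}

Combining this with Lemma \ref{lm-weights}(ii) and letting $L\to\infty$, we obtain
\begin{equation}\label{cont}
p(U,\beta_k)\to p(U,\beta)
\end{equation}
whenever the $\beta_k$ are uniformly bounded, vanish outside one bounded set, and converge to $\beta$ locally uniformly in $\Omega$.

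\section{The case of $N$-spiders}\label{sec-spider}

Let $\Gamma=\bigcup_i\{se_i:s\ge0\}$, with vertex $O$, and let $(\Omega,U)$ be a junction. Let $\sigma,b$ be continuous on $\R^n$ and satisfy \eqref{elliptic}. Denote by $X^\ep$ the solution of \eqref{SDE} for the junction $(\ep\Omega,U(\cdot/\ep))$. Let $p$ be the weights of $(\Omega,U)$ for $A=a(O)$ and $\beta=0$. In case (P) we assume that the frozen process, and $X^\ep$ for small $\ep$, are conservative. Both properties hold under the condition of Lemma \ref{lm-cons}.

The magnified process $\ep^{-1}X^\ep(\ep^2t)$ solves \eqref{SDE} on $\Omega$ with coefficients $\sigma(\ep x)$ and $\ep b(\ep x)$. Lemmas \ref{lm-return} and \ref{lm-stab} therefore apply to it as $\ep\downarrow0$. We denote its exit probabilities by $h_i^{L,\ep}$.

For a function $f$ on $\Gamma$, put $f_i(s)=f(se_i)$. Let $\mathcal C$ be the space of compactly supported continuous $f$ with $f_i\in C^2[0,\infty)$ for all $i$, and put
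\[
\cL f(se_i)=\tfrac12\la a(se_i)e_i,e_i\ra f_i''(s)+\la b(se_i),e_i\ra f_i'(s),\qquad s>0 .
\]
Let $\mathcal D$ consist of the $f\in\mathcal C$ for which $\cL f$ extends continuously to $O$ and $\sum_ip_if_i'(0)=0$. The martingale problem for $(\cL,\mathcal D)$ is well posed; see \cite{FW} and \cite[Chapter 4]{EK}.

Define $\pi^\ep(x)=\ep\,(r(x/\ep)-1)_+\,e_i$ on $\ep\overline{\Omega_i}$, and $\pi^\ep=O$ on the rest of $\ep\overline\Omega$. The process $\bar X^\ep=\pi^\ep(X^\ep)$ is continuous, lives on $\Gamma$, and satisfies $|\bar X^\ep-X^\ep|\le C\ep$.

\begin{lm}\label{lm-tight}
If the initial laws are tight, then the laws of $X^\ep$ are tight as $\ep\downarrow0$.
\end{lm}

\begin{proof}
Given $\eta>0$, take a smooth $\phi$ with $0\le\phi(s)\le s$, $\phi=0$ near $0$, and $\phi(s)=s$ for $s\ge\eta$. Put $F(se_i)=\phi(s)e_i$. By \eqref{long}, $F(\bar X^\ep)$ is an It\^o process whose coefficients are bounded uniformly in $\ep$. These processes are tight, and they stay within $\eta+C\ep$ of $X^\ep$. Since $\eta$ is arbitrary, the lemma follows.
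\end{proof}

Fix $L>2$ and put $\delta=\ep(L-1)$. Let $\theta_0$ be the first time at which $\bar X^\ep=O$, and let
\[
\tilde\theta_k=\inf\{t>\theta_{k-1}:|\bar X^\ep(t)|=\delta\},\qquad
\theta_k=\inf\{t>\tilde\theta_k:\bar X^\ep(t)=O\}.
\]
Put $J=\bigcup_{k\ge1}[\theta_{k-1},\tilde\theta_k)$ and $\cN_t=\#\{k\ge1:\theta_{k-1}\le t\}$. Outside $J$ the process is in an end, where \eqref{long} applies. So for $f\in\mathcal C$, It\^o's formula gives
\begin{equation}\label{decomp}
f(\bar X^\ep(t))-f(\bar X^\ep(0))
=M(t)+\int_{[0,t]\setminus J}\cL f(\bar X^\ep(u))\,du+\sum_{k=1}^{\cN_t}D_k+\mathrm{err}(t).
\end{equation}
Here $M$ is a stochastic integral with bounded integrand, and $D_k=f(\bar X^\ep(\tilde\theta_k))-f(O)$. The error satisfies $|\mathrm{err}(t)|\le C\delta+t\,o(1)$ with a nonrandom $o(1)$ as $\ep\downarrow0$. Its first part comes from an unfinished interval of $J$, and its second from the continuity of $a$ and $b$.

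\begin{lm}\label{lm-count}
For small $\ep$ we have $\delta\,E\cN_t\le C(1+t)$, with $C$ independent of $L$. Moreover, $E|J\cap[0,t]|\to0$ as $\ep\downarrow0$.
\end{lm}

\begin{proof}
Apply \eqref{decomp} to an $f\in\mathcal C$ with $f(x)=|x|$ near $O$. Then $D_k=\delta$, and taking expectations gives the first claim. By scaling and Lemma \ref{lm-return}, each interval of $J$ has conditional expected length at most $C_L\ep^2$. Hence $E|J\cap[0,t]|\le C_L\ep^2E\cN_t\to0$.
\end{proof}

\begin{Th}\label{th-spider}
In case (P) or (R), let the law of $X^\ep(0)$ converge to a probability measure $\mu_0$ on $\Gamma$. Then $X^\ep$ converges weakly in $C([0,\infty);\R^n)$ to the solution of the martingale problem for $(\cL,\mathcal D)$ with initial law $\mu_0$. The weights are given by \eqref{weights} with $A=a(O)$.
\end{Th}

\begin{proof}
Let $f\in\mathcal D$, and let $(\mathcal F_t)$ be the filtration of $X^\ep$. On $\{\theta_{k-1}<\infty\}$, the point $x=\ep^{-1}X^\ep(\theta_{k-1})$ satisfies $r(x)\le1$. By Taylor's formula and the Kirchhoff condition,
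\[
E[D_k\mid\mathcal F_{\theta_{k-1}}]=\delta\sum_i\bigl(h_i^{L,\ep}(x)-p_i\bigr)f_i'(0)+O(\delta^2).
\]
By Lemma \ref{lm-stab}, this is at most $\delta(C/L+o(1))$ in absolute value, uniformly in $k$.

Let $s<t$, and let $\Psi$ be a continuous function of the path of $X^\ep$ up to time $s$, with $|\Psi|\le1$. The variable $\Psi1_{\{s<\theta_{k-1}\le t\}}$ is $\mathcal F_{\theta_{k-1}}$-measurable. So \eqref{decomp} and Lemma \ref{lm-count} give
\[
\limsup_{\ep\downarrow0}\Bigl|E\Bigl[\Psi\Bigl(f(\bar X^\ep(t))-f(\bar X^\ep(s))-\int_s^t\cL f(\bar X^\ep(u))\,du\Bigr)\Bigr]\Bigr|\le\frac{C(1+t)}L .
\]
The left side does not depend on $L$, so it is zero. Thus every limit point provided by Lemma \ref{lm-tight} solves the martingale problem, and uniqueness completes the proof.
\end{proof}

\section{The case of anisotropic vertices}\label{sec-weights}

We fix a junction $(\Omega,U)$ and a positive definite matrix $A$, in case (P) or (R). We also fix a slab
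\[
S=\Omega\cap\{s_1<r<s_2\},\qquad 0<s_1<s_2 .
\]
For $V\in C_c^\infty(\Omega)$, the pair $(\Omega,U+V)$ is a junction with the same tubes, once $R$ is increased. Its weights are $p(U+V)=p(U,-\nabla V)$.

We first move the weights with drifts that are not gradients of compactly supported functions. Let $N\ge2$, and take $\varphi\in C_c^\infty(s_1,s_2)$ with $\int\varphi=1$. For $t\in\R^{N-1}$, put $t_N=0$ and
\[
\beta_t=\tfrac12t_i\la Ae_i,e_i\ra\varphi(r)e_i\quad\text{on }\overline{\Omega_i},\qquad\beta_t=0\quad\text{elsewhere}.
\]
For a strictly positive probability vector $q$, put $H(q)=(\log(q_i/q_N))_{i<N}$. The map $H$ is injective.

\begin{lm}\label{lm-valve}
There is a constant $C_1$ such that $|H(p(U,\beta_t))-t|_\infty\le C_1$ for all $t\in\R^{N-1}$.
\end{lm}

\begin{proof}
Use \eqref{cycle} with $l=s_1/2$, $L_0=s_1$ and $r(x)\le l$. In the $i$th end, $r(Y)$ has the scale function $\int_0^s\exp(-t_i\int_0^u\varphi)\,du$. Hence $\varrho_i/\varrho_N\to e^{t_i}$ as $L\to\infty$. The functions $h_i^{L_0}$ do not depend on $t$, and by Lemma \ref{lm-return} they lie in $[c,1]$ on $\{r\le l\}$. So the expectation in \eqref{cycle} lies between $cE_x\cN$ and $E_x\cN$. Letting $L\to\infty$ gives $c\le e^{-t_i}p_i/p_N\le1/c$.
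\end{proof}

For a function $V$ and a vector field $\chi$, put
\[
\mathcal E(V,\chi)=\tfrac12\Delta_A\chi-(\nabla V\cdot\nabla)\chi-\nabla V .
\]

\begin{lm}\label{lm-zv}
Let $V_k$, $\chi_k$ and $\beta$ be smooth and supported in one compact subset of $\Omega$. If $\|\chi_k\|_{C^1}\to0$ and $\mathcal E(V_k,\chi_k)\to\beta$ uniformly, then $p(U+V_k)\to p(U,\beta)$.
\end{lm}

\begin{proof}
Increase $R$ so that the compact set does not meet the ends. For large $k$, $\Phi_k=\mathrm{id}+\chi_k$ is a diffeomorphism of $\Omega$ which is the identity outside that set. Let $Y^k$ be the frozen process for $U+V_k$. By It\^o's formula, $Z^k=\Phi_k(Y^k)$ solves \eqref{SDE} with the potential $U$ and
\begin{align*}
a_k&=(D\Phi_k\,A\,D\Phi_k^T)\circ\Phi_k^{-1},\\
b_k&=\nabla U+\bigl(\mathcal E(V_k,\chi_k)-\nabla U-(\nabla U\cdot\nabla)\chi_k\bigr)\circ\Phi_k^{-1}.
\end{align*}
Thus $a_k\to A$ and $b_k\to\beta$ uniformly, and $b_k=0$ on the ends. The processes $Y^k$ and $Z^k$ have the same exit probabilities from $\{r=1\}$. Apply Lemma \ref{lm-stab} to $Z^k$ and Lemma \ref{lm-weights}(ii) to $Y^k$, and let $L\to\infty$.
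\end{proof}

The next lemma shows that, when $A$ is not scalar, small potentials can imitate any smooth drift.

\begin{lm}\label{lm-ratchet}
Suppose that $A$ is not scalar. Let $\mathcal B$ be a bounded subset of a finite-dimensional subspace of $C_c^\infty(S;\R^n)$. There is a compact set $K\subset S$ with the following property. For every $\eta>0$ there are smooth $V_{\delta,\beta}$ and $\chi_{\delta,\beta}$, for $0<\delta\le1$ and $\beta\in\mathcal B$, supported in $K$, such that $V_{\delta,\beta}$ is affine in $\beta$, $\|V_{\delta,\beta}\|_{C^{1/3}}\le\eta$, and
\[
\lim_{\delta\downarrow0}\ \sup_{\beta\in\mathcal B}\bigl(\|\chi_{\delta,\beta}\|_{C^1}+\|\mathcal E(V_{\delta,\beta},\chi_{\delta,\beta})-\beta\|_\infty\bigr)=0 .
\]
\end{lm}

\begin{proof}
Use coordinates in an orthonormal basis $\mathbf f_1,\dots,\mathbf f_n$ with $A\mathbf f_j=\lambda_j\mathbf f_j$. Let $v(y)$ be a real trigonometric polynomial on $(\R/2\pi\mathbb Z)^n$ with mean zero, and write $\la\cdot\ra$ for the mean. Define vector fields $w_1,w_2,w_3$ of mean zero by
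\begin{equation}\label{corr}
\begin{gathered}
\tfrac12\Delta_Aw_1=\nabla v,\qquad
\tfrac12\Delta_Aw_2=(\nabla v\cdot\nabla)w_1,\\
\tfrac12\Delta_Aw_3=(\nabla v\cdot\nabla)w_2+B(v),\qquad B(v)=-\la(\nabla v\cdot\nabla)w_2\ra .
\end{gathered}
\end{equation}
The second equation is solvable: the mean of its right side is a sum of $|\hat v(k)|^2$ times an odd function of $k$, and so vanishes. Integration by parts gives $B(v)=2\la(\Delta_A^{-1}\Delta v)(\nabla v\cdot\nabla)w_1\ra$, that is,
\begin{equation}\label{cubic}
B(v)=4\mathrm i\sum_{k+k'+k''=0}\hat v(k)\hat v(k')\hat v(k'')\,
\frac{|k|^2\,\la k',k''\ra}{\la Ak,k\ra\la Ak'',k''\ra}\,k'' .
\end{equation}
In particular $B(v(\lambda\,\cdot))=\lambda B(v)$ for positive integers $\lambda$.

For each $j$, choose $j'$ with $\lambda_{j'}\ne\lambda_j$. This is possible because $A$ is not scalar. Put
\[
k_1=\mathbf f_j+\mathbf f_{j'},\qquad k_2=\mathbf f_j-\mathbf f_{j'},\qquad k_3=-2\mathbf f_j,
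\]
and, for real $c,c'$,
\[
v_j(c,c';y)=c\cos\la k_1,y\ra+c\cos\la k_2,y\ra+c'\sin\la k_3,y\ra .
\]
The only triples in \eqref{cubic} for $v_j$ are the permutations of $\pm(k_1,k_2,k_3)$. We have $\hat v_j(k_1)\hat v_j(k_2)\hat v_j(k_3)=c^2c'/(8\mathrm i)$, and the two signs contribute equally. Also $\la k_1,k_2\ra=0$ and $\la k_1,k_3\ra=\la k_2,k_3\ra=-2$, so the permutations with $k=k_3$ contribute nothing. With $\mu=\lambda_j+\lambda_{j'}$, the other four give
\begin{equation}\label{gamma}
B(v_j)=c^2c'\Bigl(\frac{4\mathbf f_j}{\mu\lambda_j}-\frac{4(k_1+k_2)}{\mu^2}\Bigr)=c^2c'\gamma_j\mathbf f_j,
\qquad\gamma_j=\frac{4(\lambda_{j'}-\lambda_j)}{\lambda_j\mu^2}\ne0 .
\end{equation}

Take $\zeta\in C_c^\infty(S)$ equal to $1$ on the supports of all $\beta\in\mathcal B$, and let $K$ be its support. Write $\beta=\sum_j\beta_j\mathbf f_j$. Let $M$ be a positive integer, let $j(l)\in\{1,\dots,n\}$ be congruent to $l$ modulo $n$, and put
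\[
v(x,y)=\sum_{l=1}^{nM}(M10^l)^{-1/3}\,v_{j(l)}\bigl(\zeta(x),\,\beta_{j(l)}(x)/\gamma_{j(l)};\,10^ly\bigr).
\]
The frequencies of the $l$th term lie in $10^l\mathbb Z^n$ and have length at most $2\cdot10^l$. Three frequencies with sum zero must belong to the same term. Otherwise, let $l$ be the largest index that occurs. The frequencies with this index add up to a vector of $10^l\mathbb Z^n$. The others add up to a vector of length at most $4\cdot10^{l-1}$. Both sums would then vanish, which is impossible because one of them consists of a single nonzero frequency. Hence \eqref{cubic} splits over $l$, and \eqref{gamma} gives
\[
B(v(x,\cdot))=\frac1M\sum_{l=1}^{nM}\zeta(x)^2\beta_{j(l)}(x)\,\mathbf f_{j(l)}=\beta(x).
\]

Solve \eqref{corr} in the variable $y$ for each $x$, and set
\[
V_{\delta,\beta}(x)=\delta^{1/3}v(x,x/\delta),\qquad
\chi_{\delta,\beta}(x)=\sum_{j=1}^3\delta^{1+j/3}w_j(x,x/\delta).
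\]
For fixed $M$ we have $\|\chi_{\delta,\beta}\|_{C^1}=O(\delta^{1/3})$. With all derivatives on the right taken in $y$ and evaluated at $(x,x/\delta)$,
\begin{align*}
\mathcal E(V_{\delta,\beta},\chi_{\delta,\beta})
={}&\delta^{-2/3}\bigl(\tfrac12\Delta_Aw_1-\nabla v\bigr)
+\delta^{-1/3}\bigl(\tfrac12\Delta_Aw_2-(\nabla v\cdot\nabla)w_1\bigr)\\
&+\bigl(\tfrac12\Delta_Aw_3-(\nabla v\cdot\nabla)w_2\bigr)+O(\delta^{1/3}).
\end{align*}
By \eqref{corr} this equals $\beta+O(\delta^{1/3})$, uniformly over $\mathcal B$.

Finally, put $\kappa_l=10^l/\delta$. Summing two geometric series gives
\[
|V_{\delta,\beta}(x)-V_{\delta,\beta}(x')|\le CM^{-1/3}\sum_l\kappa_l^{-1/3}\min(1,\kappa_l|x-x'|)\le CM^{-1/3}|x-x'|^{1/3}.
\]
Likewise $\|V_{\delta,\beta}\|_\infty\le CM^{-1/3}$. Here $C$ does not depend on $M$, $\delta$ or $\beta$, so it suffices to take $M$ large.
\end{proof}

We now show that no drift can be generated above the exponent $1/3$.

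\begin{lm}\label{lm-para}
Let $1/3<\alpha<1/2$, and fix a flat torus $\mathbb T=\R^n/\rho\,\mathbb Z^n$. There are $\epsilon_0,C>0$ with the following property. For every $V\in C^\infty(\mathbb T)$ with $\|V\|_{C^\alpha}\le\epsilon_0$, there are $w\in C^\infty(\mathbb T;\R^n)$ and $B\in\R^n$ such that
\[
\mathcal E(V,w)=B,\qquad\|w\|_{C^1}+|B|\le C\|V\|_{C^\alpha}.
\]
\end{lm}

\begin{proof}
The kernel of $\frac12\Delta_A-\nabla V\cdot\nabla$ on $\mathbb T$ consists of the constants, and the kernel of its adjoint is spanned by a positive function. By the Fredholm alternative, a smooth solution $(w,B)$ with $\la w\ra=0$ exists. Only the estimate has to be proved.

Let $\|\cdot\|_\gamma$ be the norm of the Besov space $B^\gamma_{\infty,\infty}$, which is the H\"older space $C^\gamma$ for $0<\gamma<1$. Let $\Delta_j$ be the Littlewood--Paley blocks, and write $fg=f\prec g+f\circ g+g\prec f$, where
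\[
f\prec g=\sum_{i\le j-2}\Delta_if\,\Delta_jg,\qquad f\circ g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg .
\]
We use the following estimates \cite[Lemmas 2.1 and 2.4]{GIP}:
\begin{equation}\label{bony}
\begin{gathered}
\|f\prec g\|_\gamma\lesssim\|f\|_\infty\|g\|_\gamma,\qquad
\|f\prec g\|_{\gamma'+\gamma}\lesssim\|f\|_{\gamma'}\|g\|_\gamma\quad(\gamma'<0),\\
\|f\circ g\|_{\gamma'+\gamma}\lesssim\|f\|_{\gamma'}\|g\|_\gamma\quad(\gamma'+\gamma>0),\\
\|(f\prec g)\circ h-f\,(g\circ h)\|_{3\alpha-1}\lesssim\|f\|_\alpha\|g\|_\alpha\|h\|_{\alpha-1}.
\end{gathered}
\end{equation}
Let $\cR=2\nabla\Delta_A^{-1}$, extended by zero on constants. This Fourier multiplier gains one derivative, and
\begin{equation}\label{comm}
\|\cR(f\prec g)-f\prec\cR g\|_{2\alpha}\lesssim\|f\|_\alpha\|g\|_{\alpha-1}.
\end{equation}
Indeed, the $j$th term of $f\prec g$ has its spectrum in an annulus of size $2^j$. There $\cR$ is convolution with a kernel $\kappa$ such that $\int|z|^\alpha|\kappa(z)|\,dz\lesssim2^{-j(1+\alpha)}$. So the $j$th term of the commutator is $O(2^{-2\alpha j}\|f\|_\alpha\|g\|_{\alpha-1})$.

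Put $\epsilon=\|V\|_\alpha\le1$, and let $\Theta_m=\cR\partial_mV$, with components $\Theta_{lm}$. Then $\|\Theta_m\|_\alpha\lesssim\epsilon$. The main point is the bound
\begin{equation}\label{null}
\|\Theta_{lm}\circ\partial_mV\|_{2\alpha-1}\lesssim\epsilon^2,
\end{equation}
which does not follow from \eqref{bony} because $2\alpha-1<0$.

To prove it, note that $\Theta_{lm}$ is obtained from $V$ by the \emph{even} multiplier $2\xi_l\xi_m/\la A\xi,\xi\ra$. Write $V_i=\Delta_iV$, and let $|i-j|\le1$. On $V_i$ and $V_j$ this multiplier is convolution with one even kernel $\kappa$, with $\|\kappa\|_{L^1}\lesssim1$ and $\int|z||\kappa(z)|\,dz\lesssim2^{-i}$. By symmetry in $(i,j)$, $2\,\Theta_{lm}\circ\partial_mV$ is the sum over such pairs of
\[
(\kappa*V_i)\,\partial_mV_j+(\kappa*V_j)\,\partial_mV_i
=\partial_m\bigl[(\kappa*V_j)V_i\bigr]+(\kappa*\phi)\psi-\phi(\kappa*\psi),
\]
where $\phi=V_i$ and $\psi=\partial_mV_j$. Since $\kappa$ is even,
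\begin{align*}
\bigl((\kappa*\phi)\psi-\phi(\kappa*\psi)\bigr)(x)
&=\int\kappa(z)\bigl[\phi(x-z)\psi(x)-\phi(x)\psi(x+z)\bigr]dz\\
&=-\operatorname{div}\int\!\!\int_0^1z\,\kappa(z)\,\phi(x-z+sz)\,\psi(x+sz)\,ds\,dz .
\end{align*}
Thus each summand is the divergence of a field of size $O(2^{-2\alpha i}\epsilon^2)$, with spectrum in a ball of radius $O(2^i)$. Because $2\alpha>0$, the sum of these fields has $\|\cdot\|_{2\alpha}$-norm $O(\epsilon^2)$. This proves \eqref{null}.

Now fix one component of the equation, and again call the unknowns $w$ and $B$. Let $\mathbf e$ be the corresponding coordinate vector, and put $u=\mathbf e+\nabla w$ and $g=\la\nabla V,u\ra$. The equation reads $\frac12\Delta_Aw=g+B$. Hence $u=\mathbf e+\cR g$ and $B=-\la g\ra$. Define
\[
u^\sharp=u-\sum_mu_m\prec\Theta_m,\qquad
g^\sharp=g-\sum_mu_m\prec\partial_mV,\qquad
\mathcal Z=\|u\|_\alpha+\|u^\sharp\|_{2\alpha}.
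\]
The number $\mathcal Z$ is finite because everything is smooth. We have
\[
g^\sharp=\sum_m\Bigl(\partial_mV\prec u_m+u_m^\sharp\circ\partial_mV+\sum_l(u_l\prec\Theta_{lm})\circ\partial_mV\Bigr).
\]
By \eqref{bony}, the last terms differ from $u_l\,(\Theta_{lm}\circ\partial_mV)$ by $O(\epsilon^2\mathcal Z)$ in $\|\cdot\|_{3\alpha-1}$. Since $3\alpha>1$, \eqref{bony} and \eqref{null} give $\|g^\sharp\|_{2\alpha-1}\lesssim\epsilon\mathcal Z$. Next,
\[
u^\sharp-\mathbf e=\cR g^\sharp+\sum_m\bigl(\cR(u_m\prec\partial_mV)-u_m\prec\cR\partial_mV\bigr).
\]
So \eqref{comm} gives $\|u^\sharp-\mathbf e\|_{2\alpha}\lesssim\epsilon\mathcal Z$, and then $\|u-\mathbf e\|_\alpha\lesssim\epsilon\mathcal Z$. Therefore $\mathcal Z\le C+C\epsilon\mathcal Z$, and $\mathcal Z\le2C$ for small $\epsilon$. It follows that $\|\nabla w\|_\alpha\lesssim\epsilon$ and $|B|\lesssim\|g\|_{\alpha-1}\lesssim\epsilon$.
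\end{proof}

\begin{Th}\label{th-weights}
Let $(\Omega,U)$ be a junction with $N\ge2$ ends, and let $A$ be positive definite, in case (P) or (R).
\begin{itemize}
\item[(i)] If $A=\lambda I$, the weights depend only on the ends. Writing $U_i$ for the profile of $U$ on $\omega_i$, we have
\[
p_i=\frac{\int_{\omega_i}e^{-2U_i(y)/\lambda}\,dy}{\sum_j\int_{\omega_j}e^{-2U_j(y)/\lambda}\,dy}.
\]
\item[(ii)] Suppose that $A$ is not scalar. For every strictly positive probability vector $q$ and every slab $S$, there are smooth functions $V_k$, supported in one compact subset of $S$, such that
\[
\|V_k\|_{C^{1/3}}\to0\qquad\text{and}\qquad p(U+V_k)=q\quad\text{for all }k .
\]
\item[(iii)] Let $A$ be arbitrary and $\alpha>1/3$. If smooth functions $V_k$ are supported in one compact subset of $\Omega$ and $\|V_k\|_{C^\alpha}\to0$, then $p(U+V_k)\to p(U)$.
\end{itemize}
\end{Th}

\begin{proof}
(i) The generator is $\frac\lambda2e^{2U/\lambda}\operatorname{div}(e^{-2U/\lambda}\nabla)$, and in case (R) the reflection is conormal. So the frozen process is symmetric with respect to $e^{-2U/\lambda}dx$. Since the process is conservative, this measure is invariant. Apply Lemma \ref{lm-weights}(iii).

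(ii) Let $Q$ be the cube $\{t:|t-H(q)|_\infty\le C_1+1\}$. Take smooth functions $0\le\zeta_j\le1$ which vanish near $\partial\Omega$ and tend to $1$ locally uniformly in $\Omega$. By \eqref{cont}, $p(U,\beta_t)$ is continuous in $t$, and $p(U,\zeta_j\beta_{t_j})\to p(U,\beta_t)$ whenever $t_j\to t$. As $Q$ is compact, we can fix $j$ such that $\tilde\beta_t=\zeta_j\beta_t$ satisfies
\[
|H(p(U,\tilde\beta_t))-t|_\infty\le C_1+\tfrac12,\qquad t\in Q,
\]
by Lemma \ref{lm-valve}. Note that $\tilde\beta_t\in C_c^\infty(S;\R^n)$.

Apply Lemma \ref{lm-ratchet} with $\mathcal B=\{\tilde\beta_t:t\in Q\}$ and $\eta=1/k$, and put
\[
F_\delta(t)=H\bigl(p(U+V_{\delta,\tilde\beta_t})\bigr).
\]
For fixed $\delta$, this map is continuous by \eqref{cont}. If $\delta_i\to0$ and $t_i\to t$, then $F_{\delta_i}(t_i)\to H(p(U,\tilde\beta_t))$ by Lemma \ref{lm-zv}. Hence, for small $\delta$, $|F_\delta(t)-t|_\infty\le C_1+1$ on $Q$. The continuous map $t\mapsto t-F_\delta(t)+H(q)$ then sends $Q$ into itself. By Brouwer's theorem it has a fixed point $t$, and $V_k=V_{\delta,\tilde\beta_t}$ satisfies $p(U+V_k)=q$.

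(iii) We may assume $\alpha<1/2$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near the common support. Extend the $V_k$ periodically from a cube that contains the support of $\zeta$ in its interior. For large $k$, let $(w_k,B_k)$ be given by Lemma \ref{lm-para}, and put $\chi_k=\zeta w_k$. Then $\|\chi_k\|_{C^1}\to0$, and, for the original $V_k$,
\[
\mathcal E(V_k,\chi_k)=\zeta B_k+(A\nabla\zeta\cdot\nabla)w_k+\tfrac12(\Delta_A\zeta)\,w_k\to0
\]
uniformly. Lemma \ref{lm-zv} with $\beta=0$ completes the proof.
\end{proof}

\begin{re}
For round tubes of radii $c_i$ with $U_i(y)=u_i(|y|/c_i)$, and $A=I$, part (i) gives weights proportional to $c_i^{n-1}\int_0^1s^{n-2}e^{-2u_i(s)}\,ds$. The formula in \cite{AK} has $e^{-u_i}$ instead, because $e^{-U}dx$ is taken there as the invariant measure. For the equation $dY=dW-\nabla U\,dt$ the factor $2$ is needed.
\end{re}

\begin{re}
By Theorem \ref{th-spider}, parts (ii) and (iii) describe the limit processes themselves. In particular, a formula for the weights in terms of $a(O)$ and the tubes alone exists exactly when $a(O)$ is scalar. In case (R), part (ii) adds a potential to the reflecting process. We do not determine which weights can be obtained with $U=0$ by changing only the shape of the domain.
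\end{re}

\section{The case of general graphs}\label{sec-graph}

Let $G\subset\R^n$ be a graph whose edges are simple $C^3$ curves meeting only at vertices, and assume that every bounded set meets finitely many edges. As in \cite{AK}, the edges are straight near each vertex and leave it in distinct directions. For each vertex $v$, fix a ball $B(v,\rho_v)$ in which $G$ is a spider, and a junction $(\Omega_v,U_v)$ whose ends have the directions of that spider. Near an edge with arc-length parametrization $\gamma$, let $s(x)$ be the parameter of the point of the edge nearest to $x$.

Let $\Omega^\ep$ be domains with $C^2$ boundary, and let $U^\ep\in C^1(\Omega^\ep)$. We assume that the following hold in each bounded set, for small $\ep$.
\begin{itemize}
\item[(a)] $\Omega^\ep$ lies within distance $O(\ep)$ of $G$.
\item[(b)] In $B(v,\rho_v)$ we have $\Omega^\ep=v+\ep\Omega_v$ and $U^\ep(x)=U_v((x-v)/\ep)$.
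\item[(c)] Outside the balls $B(v,\rho_v/2)$, the vector $\nabla U^\ep$ is orthogonal to $\nabla s$. In case (R), so is the normal to $\partial\Omega^\ep$.
\end{itemize}
Round tubes with radial potentials satisfy (c). Let $\sigma,b$ be as in Section \ref{sec-spider}, and let $X^\ep$ solve \eqref{SDE} for $(\Omega^\ep,U^\ep)$ for all time. In case (P), assume also that the frozen process at each vertex is conservative. Let $p_{v,i}$ be the weights of $(\Omega_v,U_v)$ for $A=a(v)$.

On each edge, put
\[
\cL=\tfrac12\la a\dot\gamma,\dot\gamma\ra\frac{d^2}{ds^2}+\bigl(\la b,\dot\gamma\ra+\la a\dot\gamma,\ddot\gamma\ra\bigr)\frac d{ds}.
\]
Let $\mathcal D$ consist of the compactly supported continuous $f$ on $G$ which are $C^2$ on each closed edge, have $\cL f$ continuous, and satisfy $\sum_ip_{v,i}\,\partial_if(v)=0$ at each vertex. Here $\partial_i$ is the derivative along the $i$th edge, away from $v$. These data determine a diffusion $X$ up to its explosion time \cite{FW}. We assume that $X$ does not explode, which is automatic for compact $G$.

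\begin{Th}\label{th-graph}
If the law of $X^\ep(0)$ converges to a probability measure $\mu_0$ on $G$, then $X^\ep$ converges weakly in $C([0,\infty);\R^n)$ to $X$ with initial law $\mu_0$. The matrices $a(v)$ need not be scalar.
\end{Th}

\begin{proof}
Stop the processes when they leave a large ball. The function $s$ is $C^2$ near each edge, with $\nabla s=\dot\gamma/(1-\la x-\gamma,\ddot\gamma\ra)$. On the edge this gives
\[
\nabla s=\dot\gamma,\qquad\nabla^2s=\dot\gamma\otimes\ddot\gamma+\ddot\gamma\otimes\dot\gamma .
\]
Let $f$ be a $C^2$ function along the edges which is constant near each vertex, and extend it to $\Omega^\ep$ as a function of $s$. By (a)--(c), $f(X^\ep)$ is an It\^o process with bounded coefficients and drift $\cL f+o(1)$. The identity map of $G$ is a uniform limit of such functions on bounded sets. So the stopped processes are tight, as in Lemma \ref{lm-tight}. Moreover, their limit points satisfy the stopped martingale identity for every $f\in\mathcal D$ that vanishes near the vertices.

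Next let $f\in\mathcal D$ be supported in $B(v,\rho_v/2)$. Define $\pi^\ep$ near $v$ and the cycles at $v$ as in Section \ref{sec-spider}, and use a function with the same support condition in Lemma \ref{lm-count}. Lemmas \ref{lm-return} and \ref{lm-stab} concern the magnified process only up to $\tau_L$. For small $\ep$, the process $X^\ep$ stays in $B(v,\rho_v)$ during that time. Hence \eqref{decomp} and the proof of Theorem \ref{th-spider} apply, with $t$ replaced by the stopped time, and give the martingale identity for $f$.

A partition of unity that is constant near the vertices writes every $f\in\mathcal D$ as a finite sum of functions of these two kinds. By uniqueness for the stopped martingale problem, each limit point has the law of $X$ up to the exit from any smaller ball. Since $X$ does not explode, the theorem follows on enlarging the ball.
\end{proof}

\end{document}
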